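# Learning and identifying mixtures of multinomial logits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k$, we learn an arbitrary mixture of $k$ multinomial logits in polynomial time from single choices on slates of size at most $2k$. The output is again a mixture of $k$ logits and is accurate on every slate. No separation, genericity or boundedness is assumed, and the slate size $2k$ is optimal. We also show that, on a large universe, the choice probabilities always determine the parameters if and only if $k\le5$. The main tool is a quantitative form of inclusion–exclusion, which Gilio and Sanfilippo also use for conditional events.

## 1. Introduction

A *$k$-MNL* $M$ on $[n]$, $n\ge2$, consists of a probability vector $(\pi_1,\dots,\pi_k)$ and weight vectors $w^1,\dots,w^k\in(0,\infty)^n$. From a nonempty *slate* $S\subseteq[n]$ it chooses $a\in S$ with probability
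$$M_S(a)=\sum_{j=1}^k\pi_j\frac{w^j_a}{w^j(S)},\qquad w(S)=\sum_{b\in S}w_b .$$
A learner names a slate and receives one independent sample from $M_S$. The component is redrawn for each sample and is never revealed. The goal is to find $\widehat M$ with
$$\operatorname{dist}(M,\widehat M):=\max_S\|M_S-\widehat M_S\|_1\le\varepsilon .$$
These mixtures are a standard model of discrete choice, and they approximate every random utility model [9].

### Previous results

- For $k=1$, Chierichetti et al. [4] showed in 2026 that $\Theta(\varepsilon^{-2}n\log n)$ adaptive samples are necessary and sufficient.
- For $k=2$ and $\pi=(\frac12,\frac12)$, Chierichetti, Kumar and Tomkins [2] proved identifiability. They also gave a learning algorithm that uses exact probabilities on slates of size two and three.
- For $k=2$ and other mixing weights, identifiability was known only generically [11, 12]. Tang's learner [11] needs known $\pi$, balanced choice probabilities, slates of sizes $n-1$ and $n$, and an unproved identifiability assumption.
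- For larger $k$, existing guarantees use different data or models. These include several comparisons from the same component [10], choice histories [8], and exact probabilities for mixtures of $k$ permutations [3].
- The best known learners for general random utility models use exponentially many queries on slates of size $\Theta(\sqrt n)$ (see [4, §2]).

Tang [11, §5] lists three problems that we address: (ii) learn an arbitrary 2-MNL from small slates with polynomially many samples; (iii) decide identifiability when $\pi$ is unknown; (iv) learn mixtures of more than two logits.

### New results

**Theorem 1 (learning).** Let $0<\varepsilon,\beta<1/2$. The following can be achieved for every $k$-MNL, with probability $1-\beta$, from non-adaptive samples on slates of size at most $2k$.

(a) Using $O(k(2n)^{6k}\varepsilon^{-2}\log(n/\beta))$ samples and time $\operatorname{poly}(n^k,1/\varepsilon,\log(1/\beta))$, one can compute a predictor $S\mapsto\widehat M_S$ with $\operatorname{dist}(M,\widehat M)\le\varepsilon$. It can be evaluated within the same time bound.

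(b) For each fixed $k$, using $(n/\varepsilon)^{O_k(1)}\log(1/\beta)$ samples and time, one can compute a **$k$-MNL** $\widehat M$ with $\operatorname{dist}(M,\widehat M)\le\varepsilon$.

As in [4], weights are output through their logarithms.

**Theorem 2 (lower bounds).** Fix $k$.

(a) For every $\eta>0$ and all large $n$, there are two $k$-MNLs at distance at least $2-\eta$ that agree on all slates of size at most $2k-1$.

(b) There is $\varepsilon_k>0$ such that learning to accuracy $\varepsilon_k$ with probability $2/3$, from slates of size at most $s\le n$, needs $\Omega_k((n/s)^{4k-3})$ samples, even adaptively.

So for bounded slates, the optimal exponent of $n$ in the sample complexity is $\Theta(k)$.

Say that $k$-MNLs on $[n]$ are *identifiable* if the choice probabilities always determine the measure $\sum_j\pi_j\delta_{w^j}$, with weight vectors taken up to scaling.

**Theorem 3 (identifiability).** If $k\le5$ and $n\ge1000$, then $k$-MNLs are identifiable, even from slates of size at most $2k$. If $k\ge6$, they are not identifiable for any $n\ge3$, even from all slates.

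Theorem 1 settles problems (ii) and (iv). Theorem 3 settles (iii) on large universes and proves Tang's identifiability assumption. It also shows that a learner for general $k$ must aim at the choice probabilities, since the parameters cannot be recovered.

The exponent in Theorem 1(b) is not explicit. We do not decide Tang's conjecture that $n=4$ suffices when $k=2$.

## 2. Inclusion–exclusion with a denominator

A $k$-MNL generates a random ranking. Draw $j\sim\pi$, give each item $b$ an independent exponential clock of rate $w^j_b$, and rank the items by ringing time. The choice from $S$ is its earliest item.

Fix an item $a$. Let $\nu_a$ be the law of the set of items that beat $a$, and put $x^j_b=w^j_b/w^j_a$. For $T\subseteq[n]\setminus\{a\}$,
$$f_a(T):=M_{T\cup\{a\}}(a)=\sum_j\frac{\pi_j}{1+x^j(T)}=\sum_A\nu_a(A)\,\mathbf 1[A\cap T=\emptyset].\tag{1}$$

Gilio and Sanfilippo [6] decompose conjunctions of conditional events into *conditional constituents*. They recover the constituents by inclusion–exclusion and express coherence as the solvability of a linear system. Equation (1) is an instance of their decomposition. For one logit, the conjunction of the conditional events $\{a\}\mid\{a,b\}$, $b\in T$, is $\{a\}\mid T\cup\{a\}$. The previsions of the constituents are the numbers $\nu_a(A)$, known in choice theory as Block–Marschak polynomials [5].

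In general, inclusion–exclusion needs conjunctions of every order. For a $k$-MNL it stops at bounded order once denominators are cleared, and the resulting formula is stable.

Every function $h$ on the subsets of a finite set $N$ has a unique expansion $h(T)=\sum_A\nu(A)\mathbf 1[A\cap T=\emptyset]$. Define the *constituent norm* $\|h\|=\sum_A|\nu(A)|$. It has the following properties.

- $\max|h|\le\|h\|$.
- $\|gh\|\le\|g\|\|h\|$, because a product of basis functions is a basis function.
- $\|\mathbf 1[V\subseteq\cdot\,]\|=2^{|V|}$.
- $\|1/(1+x(\cdot))\|=1$ for $x\ge0$, by (1).

The *degree* of a set function is its degree as a polynomial in the indicators $\mathbf 1[b\in T]$.

**Lemma 4.** Let $|N|<n$ and $h=P/Q$, where $\deg P\le D$ and $Q$ is positive and nondecreasing under inclusion. Suppose $|h(U)|\le\delta$ whenever $|U|\le D$. Then $\max|h|\le(2n)^D\delta$.

If moreover $Q(T)=\prod_j(1+x^j(T))$ with all $x^j\ge0$, then $\|h\|\le(4n)^D\delta$.

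*Proof.* Inclusion–exclusion applied to $P$ gives
$$h(T)=\sum_{|V|\le D}\ \sum_{U\subseteq V}(-1)^{|V\setminus U|}\,h(U)\cdot\mathbf 1[V\subseteq T]\frac{Q(U)}{Q(T)}.\tag{2}$$
The factor after the dot lies in $[0,1]$. Hence $|h(T)|\le\delta\sum_{i\le D}\binom{|N|}{i}2^i\le(2n)^D\delta$.

In the product case, that factor equals
$$\frac{Q(U)}{Q(V)}\,\mathbf 1[V\subseteq T]\prod_j\Big(1+\frac{x^j(T\setminus V)}{1+x^j(V)}\Big)^{-1},$$
whose norm is at most $2^{|V|}$. Hence $\|h\|\le\delta\sum_{i\le D}\binom{|N|}{i}4^i\le(4n)^D\delta$. ∎

A *$k$-sum* is a function $f(T)=\sum_{j\le k}\pi_j/(1+x^j(T))$, where $\pi$ is a probability vector and the *rows* $x^j$ lie in $[0,\infty]^N$. We use $1/\infty=0$. Call $T$ *small* if $|T|\le2k-1$, and put $K=(4n)^{2k-1}$.

**Corollary 5.** If $f,f'$ are $k$-sums on fewer than $n$ items, then
$$\|f-f'\|\le K\max_{T\text{ small}}|f(T)-f'(T)|.$$

*Proof.* For finite rows, clear the $2k$ denominators and apply Lemma 4. The general case follows by continuity. ∎

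### Proof of Theorem 1(a)

Sample each of the at most $n^{2k}$ slates of size at most $2k$ a total of $O(k\delta^{-2}\log(n/\beta))$ times. By Hoeffding's inequality, with probability $1-\beta$ the empirical frequencies satisfy
$$|\hat f_a(T)-f_a(T)|\le\delta\qquad\text{for all }a\text{ and all small }T.\tag{3}$$

For each $a$, find multilinear polynomials $P,Q$ of degrees at most $k-1$ and $k$ such that $Q$ has nonnegative coefficients, $Q(\emptyset)=1$, and
$$|P(T)-\hat f_a(T)Q(T)|\le\delta\,Q(T)\qquad\text{for all small }T.$$
This is a linear program of size $n^{O(k)}$. The linearization is the classical one from rational interpolation and Berlekamp–Welch decoding. The program is feasible, as witnessed by the multilinear forms of $Q^*=\prod_j(1+x^j(T))$ and $P^*=f_aQ^*$.

For any solution,
$$\frac PQ-f_a=\frac{PQ^*-P^*Q}{QQ^*}.$$
This is at most $2\delta$ in absolute value on small sets. Its numerator has degree at most $2k-1$, and its denominator is positive and nondecreasing. By Lemma 4 it is at most $2\delta(2n)^{2k-1}$ in absolute value everywhere.

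Take $\delta=\varepsilon/(2(2n)^{2k})$. On each slate the predicted vector is then within $\varepsilon/2$ of $M_S$ in $\ell_1$. Output an $\ell_1$-nearest probability vector. ∎

## 3. Components are determined outside a bounded set

The next lemma is used for both Theorem 1(b) and Theorem 3.

**Lemma 6.**

(a) A list of at least $rR^2$ nonzero subspaces of a space of dimension at most $R$ has $r$ disjoint nonempty sublists with the same sum.

(b) Let $C_0,\dots,C_{r-1}$ be disjoint index sets with union $C$. Suppose each family of real vectors $(v_b)_{b\in C_s}$ spans the same space $\Lambda$. If a polynomial $P$ of degree less than $r$ vanishes at $v(S)=\sum_{b\in S}v_b$ whenever $C_0\subseteq S\subseteq C$, then $P$ vanishes on $\Lambda$.

*Proof.* (a) Repeat the following $rR$ times: remove at most $R$ members whose sum equals the sum of the current list. The resulting sums are nonzero and nested, so they take at most $R$ values. One value occurs at least $r$ times.

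(b) Suppose $P|_\Lambda$ is nonzero of degree $e$. Clearly $e\ge1$. Let $H$ be the symmetric $e$-linear form of its top-degree part. For $b_s\in C_s$, the iterated difference of $P$ at $v(C_0)$ in the directions $v_{b_1},\dots,v_{b_e}$ is zero by hypothesis. It also equals $e!\,H(v_{b_1},\dots,v_{b_e})$. Since each family spans $\Lambda$, we get $H=0$, a contradiction. ∎

**Lemma 7.** There is $d=d(k)$ with the following property. If two $k$-sums $f,f'$ are equal and $\pi'_1>0$, then $x'^1$ differs from some row $x^j$ of $f$ in at most $d$ coordinates.

*Proof.* Put $r=2k$, $R=(r+1)2^r$ and $d=krR^2$, and suppose the conclusion fails. Greedily choose $rR^2$ disjoint blocks of at most $k$ items, such that on each block $x'^1$ differs from every row of $f$.

Index the rows of both sums together by $[r]$. The *pattern* $I(b)\subseteq[r]$ of an item $b$ is the set of rows that are finite at $b$. Associate with $b$ the vector $(1,(x^i_b)_{i\in I(b)})$, placed in the summand $I(b)$ of
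$$\bigoplus_{I\subseteq[r]}(\mathbb R\times\mathbb R^I).$$
Lemma 6(a) gives disjoint nonempty unions of blocks $C_0,\dots,C_{r-1}$ with the same span. Each vector is nonzero and lies in a single summand. So the same patterns occur in every $C_s$, and the spans agree pattern by pattern.

Restrict to $C=\bigcup_sC_s$, merge equal rows, and discard zero coefficients. This gives
$$\sum_{i\in J}\frac{c_i}{1+x^i(T)}=0\qquad(T\subseteq C),$$
with distinct rows and all $c_i\ne0$. The set $J$ is nonempty, because $x'^1$ merges with no row of $f$.

Choose a row in $J$ whose set $F\subseteq C$ of finite coordinates is maximal under inclusion. Let $J_0\subseteq J$ consist of the rows that are finite on $F$. By maximality they are infinite outside $F$, so they are distinct on $F$.

Put $v_b=(x^i_b)_{i\in J_0}$ for $b\in F$. Membership in $F$ depends only on the pattern. This has two consequences:

- The families $(v_b)_{b\in C_s\cap F}$ span a common space $\Lambda$.
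- Every row in $J\setminus J_0$ is infinite somewhere on $C_0\cap F$.

It follows that the polynomial
$$P(u)=\sum_{i\in J_0}c_i\prod_{l\in J_0\setminus\{i\}}(1+u_l)$$
vanishes at $v(T)$ whenever $C_0\cap F\subseteq T\subseteq F$. By Lemma 6(b) it vanishes on $\Lambda$.

A generic $u\in\Lambda$ has distinct coordinates, and $\sum_{i\in J_0}c_i/(1+tu_i)=0$ for all $t$ near $0$. Expanding in $t$ gives a Vandermonde system. Hence $c_i=0$ on $J_0$, a contradiction. ∎

From now on we also use the coordinate $y=1/(1+x)\in[0,1]$. The function $1/(1+x(T))$ is continuous and semialgebraic in these coordinates. It is 1-Lipschitz in each $y_b$, since for $b\in T$ the derivative is $(1+x_b)^2/(1+x(T))^2$. Put $m=k(d+1)$.

**Lemma 8.** There are $c,p>0$, depending only on $k$, with the following property. Let $f,f'$ be $k$-sums on at most $m$ items, and let $0<\sigma\le\pi'_1$. If $|f-f'|\le c\sigma^p$ on small sets, then for some $j$ we have $|y'^1_b-y^j_b|<\sigma$ for all but at most $d$ items $b$.

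*Proof.* We use the Łojasiewicz inequality [1, Cor. 2.6.7]. If $G,H$ are continuous semialgebraic functions on a compact semialgebraic set, and $G=0$ implies $H=0$, then $|H|^q\le C|G|$ for some $q,C>0$.

There are finitely many sizes of ground set to consider, and sizes at most $d$ are trivial. On the compact set of parameters $(\pi,y,\pi',y')$, define
$$G=\max_{T\text{ small}}|f(T)-f'(T)|,\qquad H=\pi'_1\min_j\Delta_j,$$
where $\Delta_j$ is the $(d+1)$-st largest of the numbers $|y'^1_b-y^j_b|$.

By Corollary 5 and Lemma 7, $G=0$ implies $H=0$. With $p=2q$ and $c<1/C$, the hypothesis gives $H<\sigma^2$. Hence $\min_j\Delta_j<\sigma$. ∎

## 4. Proof of Theorem 1(b)

Weights may span arbitrarily many scales, and different components may order the items differently. We first list the possible views of a component from a single item. We then assemble these views by dynamic programming over ranks.

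Let $\gamma$ be the largest reciprocal of an integer such that $\alpha:=(n+2k+3)\gamma$ satisfies $8n^2K^2\alpha\le\varepsilon$. Set
$$L=\lceil\gamma^{-1}\ln(n^2/\gamma)\rceil,\qquad\rho=\frac1{8kn^2},\qquad\sigma=\frac{\gamma^2\rho}{10n^2}.$$
Let $\delta$ be the largest reciprocal of an integer with $\delta\le\sigma$ and $(3k+1)\delta\le c\sigma^p$. All these parameters and their inverses are at most $(n/\varepsilon)^{O_k(1)}$.

Take samples as in §2 and assume (3). Write $\operatorname{clip}$ for truncation to $[-L,L]$.

### 4.1 A discrete reference model

This subsection is used only in the analysis. Put $\theta^j=\ln w^j$. Rescale each $w^j$ so that all the numbers
$$(\theta^j_a+\theta^l_b-\theta^l_a)/\gamma\qquad(a,b\in[n],\ l\in[k])\tag{4}$$
are at distance at least $2\rho$ from $\mathbb Z$. This is possible because rescaling shifts these numbers together, and the bad shifts have measure at most $4\rho kn^2=1/2$ modulo 1.

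We identify $u\in\mathbb Z^n$ with the logit whose weights are $e^{\gamma u_b}$. Call $j$ *heavy* if $\pi_j\ge\gamma$. Form $M^\circ$ from $M$ in three steps:

1. Replace $w^j$ by $u^j=\lfloor\theta^j/\gamma\rfloor$.
2. Replace every non-heavy component by a copy of a heavy one.
3. Round $\pi$ to a probability vector $\pi^\circ\in(\gamma\mathbb Z)^k$, changing each entry by at most $\gamma$.

Under one logit, the probability of a ranking is a product of $n$ choice probabilities. Step 1 changes each by a factor in $[e^{-\gamma},e^\gamma]$. Steps 2 and 3 each move mass at most $k\gamma$. Hence the ranking laws of $M$ and $M^\circ$ are within $(n+2k)\gamma$ in total variation.

### 4.2 Windows

A *window* is a pair $(a,z)$ with $z\in\{-L,\dots,L\}^n$ and $z_a=0$. Its *prefix* is
$$\Pi=\{b:z_b>0\}\cup\{b\le a:z_b=0\},$$
and its *position* is $|\Pi|$.

The window of $u\in\mathbb Z^n$ at $a$ has $z_b=\operatorname{clip}(u_b-u_a)$. Sort the items as $a_1,\dots,a_n$ by decreasing $u$, breaking ties by increasing index. Then the window at $a_t$ has prefix $\{a_1,\dots,a_t\}$.

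For any model, define
$$F_t(a,T)=\Pr[a\text{ has rank }t\text{ and beats all of }T]=\nu_a\{A:|A|=t-1,\ A\cap T=\emptyset\}.$$
Note that $f_a(T)=\sum_tF_t(a,T)$. A superscript will indicate the model.

**Lemma 9.** Let $(a,z)$ be the window of $u$ of position $t$. Then $\nu^u_a$ and $\nu^z_a$ are within $\gamma$ in total variation. Also $|F^u_t(b,T)-F^z_t(b,T)|\le\gamma$ for all $b$ and $T$.

*Proof.* Normalize $u_a=0$. Call $b$ *high* if $u_b\ge L$, *low* if $u_b\le-L$, and *middle* otherwise. Use the same clocks for the middle items in both models.

Consider the event that, in both models, every high item beats $a_t,\dots,a_n$ and every low item loses to $a_1,\dots,a_t$. It involves at most $n^2/2$ comparisons per model, and each fails with probability at most $e^{-\gamma L}\le\gamma/n^2$. So the event has probability at least $1-\gamma$.

On this event, high items beat $a$ and have rank less than $t$, while low items lose to $a$ and have rank greater than $t$. The two rankings therefore have the same set of items beating $a$, the same set of first $t-1$ items, and the same $t$-th item. ∎

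Say that $(a',z')$ *follows* $(a,z)$ if $a'\notin\Pi$, $\Pi'=\Pi\cup\{a'\}$, and, with $g=-z_{a'}\ge0$,
$$z'_b=\min(L,z_b+g)\quad(b\in\Pi),\qquad z_b=\max(-L,z'_b-g)\quad(b\notin\Pi).\tag{5}$$

**Lemma 10.** Windows $(a_t,z^t)$ of positions $t=1,\dots,n$ are the windows of a single $u\in\mathbb Z^n$ if and only if each follows the previous one.

*Proof.* The windows of $u$ satisfy (5) with $g=\min(L,u_{a_t}-u_{a_{t+1}})$.

Conversely, suppose each window follows the previous one. Then the $t$-th prefix is $\{a_1,\dots,a_t\}$. Let $g_t=-z^t_{a_{t+1}}$, and set $u_{a_1}=0$ and $u_{a_{t+1}}=u_{a_t}-g_t$. Fix $b=a_s$, so that $z^s_b=0$. Applying (5) forwards and backwards gives
$$z^t_b=\min(L,\,g_s+\dots+g_{t-1})\quad(t\ge s),\qquad z^t_b=\max(-L,\,-g_t-\dots-g_{s-1})\quad(t\le s).$$
In both cases $z^t_b=\operatorname{clip}(u_b-u_{a_t})$. ∎

### 4.3 Step one: listing the windows

**Lemma 11.** In time $(n/\varepsilon)^{O_k(1)}$ one can compute a list that contains every window of every component of $M^\circ$.

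*Proof.* Run the following procedure for each item $a$ and each phase $\varphi\in\{0,\rho,\dots,1\}$. Define
$$\operatorname{rd}(x)=\operatorname{clip}\lfloor\gamma^{-1}\ln x+\varphi\rfloor,\qquad\operatorname{rd}(0)=-L,\quad\operatorname{rd}(\infty)=L.$$

Let $B\subseteq[n]\setminus\{a\}$ with $|B|\le m$. Call a word in $\{-L,\dots,L\}^B$ *supported* if it equals $\operatorname{rd}(x'^1)$ for some $k$-sum $f'$ on $B$ such that:

- all the parameters $\pi'_j$ and $y'^j_b$ are multiples of $\delta$;
- $\pi'_1\ge\sigma$;
- $|f'-\hat f_a|\le3k\delta$ on the small subsets of $B$.

Since $m$ depends only on $k$, all supported words can be enumerated in polynomial time.

Let $Z_i$ be the set of words on the first $i$ items of $[n]\setminus\{a\}$ whose restrictions to at most $m$ coordinates are all supported. Compute $Z_{i+1}$ by testing all extensions of words in $Z_i$. Abandon this phase if ever $|Z_i|>k(n(2L+1))^d$. Otherwise, add $Z_{n-1}$ to the list, setting $z_a=0$. The running time is as claimed.

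Now fix a heavy $j$, and take $\varphi$ within $\rho$ of the fractional part of $\theta^j_a/\gamma$. Write $x^l_b=w^l_b/w^l_a$. By (4),
$$\operatorname{rd}(x^j_b)=\operatorname{clip}(u^j_b-u^j_a),$$
and every $\ln x^l_b$ is at distance at least $\gamma\rho$ from every jump of $\operatorname{rd}$ on the logarithmic scale.

The jumps satisfy $|\ln x|\le\gamma L$, and $|dy/d\ln x|\ge e^{-|\ln x|}/4$. So in the $y$ coordinate, the distance to every jump is at least $\gamma\rho e^{-\gamma L-\gamma\rho}/4\ge2\sigma$. Therefore, for all $l$ and $b$,
$$|y'-y^l_b|\le\sigma\quad\Longrightarrow\quad\operatorname{rd}(x')=\operatorname{rd}(x^l_b).\tag{6}$$

*The word $\operatorname{rd}(x^j)$ passes every test.* Put component $j$ first and round the true parameters to the $\delta$-grid, keeping the mixing weights a probability vector. On small sets this changes $f_a$ by at most $(2k-1)\delta+k\delta$. By (3) and (6), the rounded sum supports the required restriction.

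*This phase is not abandoned.* We claim that every $z\in Z_i$ is within Hamming distance $d$ of one of the $k$ words $\operatorname{rd}(x^l)$, restricted to the first $i$ items. If not, choose $d+1$ disagreements for each $l$, and let $B$ be their union. Then $|B|\le m$. A sum supporting $z|_B$ is within $(3k+1)\delta\le c\sigma^p$ of $f_a$ on small subsets of $B$. Lemma 8 and (6) then contradict the choice of $B$.

The claim gives $|Z_i|\le k(n(2L+1))^d$. So the window of $u^j$ at $a$ is listed. ∎

### 4.4 Step two: estimating rank statistics

For each $a$, search over probability vectors in $(\gamma\mathbb Z)^k$ and over $k$-tuples of listed windows at $a$. Each choice defines a $k$-MNL. Select one, $M^a$, whose function $f^{M^a}_a$ is within $\alpha$ of $\hat f_a$ on small sets.

Such a choice exists. By §4.1 and Lemma 9, the vector $\pi^\circ$ and the windows of $M^\circ$ at $a$ give error at most $(n+2k)\gamma+\gamma+\delta\le\alpha-\gamma$.

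The selected function is within $2\alpha$ of the true $f_a$ on small sets. Corollary 5 gives $\|\nu^{M^a}_a-\nu^M_a\|_1\le2K\alpha$. Thus $\widehat F_t(a,T):=F^{M^a}_t(a,T)$ satisfies
$$|\widehat F_t(a,T)-F^M_t(a,T)|\le2K\alpha.\tag{7}$$
This is where the constituent norm is needed: it controls statistics of ranks, which the learner never observes.

### 4.5 Step three: assembling the components

For each probability vector $\pi'\in(\gamma\mathbb Z)^k$, build a graph with layers $1,\dots,n$. A vertex in layer $t$ is a $k$-tuple of listed windows $(a^j,z^j)$, all of position $t$, such that
$$\Big|\sum_j\pi'_jF^{z^j}_t(a,T)-\widehat F_t(a,T)\Big|\le4K\alpha\qquad\text{for all }a\text{ and all small }T.\tag{8}$$
Join a vertex in layer $t$ to a vertex in layer $t+1$ if each of the $k$ later windows follows its earlier counterpart. These graphs have polynomial size. Search them for a directed path from layer 1 to layer $n$.

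For $\pi'=\pi^\circ$, the windows of $M^\circ$ form such a path. Indeed, by Lemma 9, §4.1 and (7), the left side of (8) is at most $\gamma+(n+2k)\gamma+2K\alpha\le3K\alpha$.

Given any path, Lemma 10 constructs $k$ logits. Output their mixture $\widehat M$ with weights $\pi'$. By Lemma 9, (7) and (8),
$$|F^{\widehat M}_t(a,T)-F^M_t(a,T)|\le\gamma+6K\alpha\le8K\alpha$$
for all $t$, all $a$ and all small $T$. Summing over $t$ gives $|f^{\widehat M}_a-f^M_a|\le8nK\alpha$ on small sets. By Corollary 5,
$$\operatorname{dist}(M,\widehat M)\le8n^2K^2\alpha\le\varepsilon.$$

**Numerical precision.** The jumps of $\operatorname{rd}$ may be replaced by rational approximations within $\sigma/2$ in the $y$ coordinate, and (6) remains valid. The tests in §4.4 and §4.5 tolerate an additive error $\gamma/2$ in each computed probability.

To compute $F^z_t$, put $x_b=e^{\gamma(z_b-z_a)}$ and condition on the clock of $a$:
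$$F^z_t(a,T)=\int_0^1\prod_{b\in T}s^{x_b}\cdot[\zeta^{t-1}]\prod_{b\notin T\cup\{a\}}\big(s^{x_b}+\zeta(1-s^{x_b})\big)\,ds .$$
The integrand is 1-Lipschitz in each of the monotone functions $s^{x_b}$, so its total variation is at most $n$. A Riemann sum with $O(n/\gamma)$ points therefore suffices. This completes the proof of Theorem 1(b). ∎

## 5. Proof of Theorem 2

Both constructions have one special item and $n-1$ interchangeable items. Zhao, Piech and Xia [13] used this family for mixtures of ranking models. In it, each $M_S$ is determined by the probability of the special item.

**(a)** Let $q$ be a large integer. In component $j\in[2k]$, give the special item weight $\lambda_j=q^{2j}$ and all other items weight 1. Define $c_j$ by partial fractions:
$$\frac{\prod_{i=0}^{2k-2}(t-i)}{\prod_{j=1}^{2k}(t+\lambda_j)}=\sum_jc_j\frac{\lambda_j}{t+\lambda_j},\qquad c_j=-\frac{\prod_{i=1}^{2k-2}(\lambda_j+i)}{\prod_{l\ne j}(\lambda_l-\lambda_j)}.$$
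The signs of the $c_j$ alternate, and setting $t=0$ gives $\sum_jc_j=0$. Normalizing the positive and negative parts gives two $k$-MNLs. The left side vanishes at $t=0,\dots,2k-2$, so they agree on slates of size at most $2k-1$.

As $q\to\infty$, we have $|c_j|\sim q^{-4k-h(h-1)}$ with $h=2k-j$. So one mixture concentrates on $j=2k$ and the other on $j=2k-1$. Against $q^{4k-1}$ other items, the special item wins with probability tending to 1 in the first mixture and to 0 in the second. Fix a large enough $q$ and take any $n>q^{4k-1}$.

**(b)** In component $j\in[2k]$, give the special item weight 1 and all other items weight $j/(n-1)$. Use the mixing weights $2^{2-2k}\binom{2k-1}{j-1}$, with odd $j$ in one mixture and even $j$ in the other.

Against $t$ other items, put $v=t/(n-1)$. The two winning probabilities of the special item differ by
$$\Delta(v)=2^{2-2k}\sum_j\frac{(-1)^{j-1}\binom{2k-1}{j-1}}{1+jv}=\frac{2^{2-2k}(2k-1)!\,v^{2k-1}}{\prod_{j=1}^{2k}(1+jv)}.$$
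The mixtures are at distance at least $2\Delta(1)$. So a learner with accuracy $\varepsilon_k=\Delta(1)/2$ distinguishes them.

In either mixture, the special item wins with probability at least $1/(2k+1)$ and loses with probability at least $v/2$. Bounding Kullback–Leibler divergence by $\chi^2$, one sample contributes
$$O_k(\Delta(v)^2/v)=O_k\big((s/n)^{4k-3}\big).$$
Singleton slates and slates without the special item contribute nothing. The chain rule and Pinsker's inequality give the bound. ∎

## 6. Proof of Theorem 3

### Six components are not identifiable

Use weight vectors $(p,q,1,\dots,1)$. Take the uniform mixtures over the following two multisets of pairs $(p,q)$:
$$\{(3,1),(1,3),(3,2),(2,3),(4,2),(2,4)\},$$
$$\{(2,2),(2,2),(4,1),(1,4),(3,3),(3,3)\}.$$
They have the same distribution of $p$ and the same distribution of $q$. So they agree on every slate that misses item 1 or item 2.

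On a slate containing both items, every choice probability is affine along each line $p+q=\text{const}$. On each of the lines $p+q=4,5,6$, the two multisets have the same mass and the same mean. So the mixtures agree on all slates.

This example is a switching component in the sense of discrete tomography [7], with generating function $XY(1-X)(1-Y)(X-Y)^2$.

### Five components are identifiable

By Corollary 5, agreement on slates of size at most $2k$ implies agreement on all slates. Suppose two distinct mixtures with $k\le5$ agree. Subtracting them and merging proportional vectors gives
$$\sum_{j=1}^rc_j\frac{w^j_a}{w^j(S)}=0\qquad(a\in S\subseteq[n]).\tag{9}$$
Here the $w^j$ are pairwise non-proportional. The $c_j$ are nonzero, with at most five of each sign, so $r\le10$.

**Reduction to a problem about level sets.** Put $v_b=(w^j_b)_j\in\mathbb R^r$. Since $n\ge r^3$, Lemma 6(a) gives disjoint nonempty sets $C_0,\dots,C_{r-1}$ of items with a common span $\Lambda$. Let $C$ be their union. Fix $b_0\in C_0$ and rescale so that $w^j_{b_0}=1$ for all $j$. Then $\mathbf 1\in\Lambda$.

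Let $T\subseteq[n]\setminus C$ and $a\in T\cup\{b_0\}$. By (9) and Lemma 6(b), the polynomial
$$\sum_jc_jw^j_a\prod_{l\ne j}\big(u_l+w^l(T)\big)$$
vanishes for all $u\in\Lambda$.

Group the indices $j$ into classes according to $w^j|_C$. Choose $u^\circ\in\Lambda$ taking different values on different classes. Substituting $u=t\mathbf 1+su^\circ$ gives
$$\sum_j\frac{c_jw^j_a}{t+su^\circ_j+w^j(T)}\equiv0 .$$
For large $s$, different classes have different poles in $t$. Fix a class $J$. Taking residues,
$$\sum_{j\in J:\ w^j(T)=\lambda}c_jw^j_a=0\qquad(\lambda\in\mathbb R,\ a\in T\cup\{b_0\}).\tag{10}$$

The vectors in $J$ are distinct outside $C$. So we may choose an inclusion-minimal $T\subseteq[n]\setminus C$ for which the signed measure
$$\mu=\sum_{j\in J}c_j\,\delta_{w^j|_T}$$
on $\mathbb R^T$ is nonzero. It has at most five atoms of each sign, and all its proper coordinate projections vanish.

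Call a hyperplane $\{x:x(T)=\lambda\}$ a *level* if it contains an atom of $\mu$. By (10), $\mu$ has zero mass and zero first moments on each level. Each level therefore contains at least three atoms. Consequently $|T|\ge2$, and there are at most three levels.

**There are exactly two coordinates and three levels.** The function $\Phi(\xi)=\int e^{\xi\cdot x}\,d\mu$ is not identically zero, but it vanishes whenever a coordinate of $\xi$ is zero. Choose $\xi$ with distinct coordinates and $\Phi(\xi)\ne0$.

Then $t\mapsto\Phi(\xi+t\mathbf 1)$ is a nonzero exponential sum with at most one term per level and at least $|T|$ real zeros. By Rolle's theorem, such a sum has more terms than real zeros. Hence $|T|=2$, and there are exactly three levels $\lambda_1<\lambda_2<\lambda_3$.

**Counting signs.** Write the coordinates as $x_1,x_2$, and put $A_i(\zeta)=\int_{\text{level }i}e^{\zeta x_1}\,d\mu$ for $\zeta\in\mathbb C$. The two marginals of $\mu$ vanish, so
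$$\sum_iA_i(\zeta)=0,\qquad\sum_ie^{-\zeta\lambda_i}A_i(\zeta)=0.$$
For $\{i,j,l\}=\{1,2,3\}$, eliminating $A_l$ gives
$$A_i(\zeta)\big(e^{\zeta(\lambda_l-\lambda_i)}-1\big)=-A_j(\zeta)\big(e^{\zeta(\lambda_l-\lambda_j)}-1\big).\tag{11}$$

Since there are at most ten atoms, some two levels $i,j$ have exactly three atoms each. For such a level, the vanishing mass and first moment force
$$A(\zeta)=\kappa e^{\zeta x_0}\big(pe^{-s\zeta}+(1-p)e^{s'\zeta}-1\big),\tag{12}$$
where $\kappa\ne0$, $0<p<1$, $s,s'>0$ and $ps=(1-p)s'$.

On the imaginary axis, the bracket in (12) vanishes only when both exponentials equal 1. At such a point its first derivative is zero and its second derivative is positive. So every zero of $A_i$ or $A_j$ on that axis has order exactly two.

Comparing the odd-order zeros of the two sides of (11) on the imaginary axis gives $|\lambda_l-\lambda_i|=|\lambda_l-\lambda_j|=:h$. Hence $l=2$, and (11) yields
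$$A_3=e^{h\zeta}A_1,\qquad A_2=-(1+e^{h\zeta})A_1.$$

Write $A_1$ as in (12). Replacing $\mu$ by $-\mu$ if necessary, assume $\kappa>0$. Then levels 1 and 3 each have two positive atoms. On level 2, the masses at $x_1=x_0$ and $x_1=x_0+h$ are both at least $\kappa-\kappa\max(p,1-p)>0$. So $\mu$ has at least six positive atoms, a contradiction. ∎
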